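\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\Large\bf Detecting torsion with LISA through gravitational lensing in teleparallel gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The response of nonspinning test masses to a wave of totally skew torsion is derived from the field equations of one-parameter teleparallel gravity. At linear order such a wave is known to be invisible on flat spacetime. It is shown that the shear of its rays converts it into an ordinary gravitational wave, by a transport law which is exact on wave fronts and needs no symmetry. The effect is realized by solutions of the full nonlinear equations, for every waveform and every plane-wave lens, and by formal solutions to all orders of geometric optics for a Schwarzschild lens. For lenses with fixed axes and accumulated shear $\gamma$, these solutions give the relative displacement $3\sqrt\beta\,(K_0/\omega)|\sin(\sqrt\beta\gamma)|$, where $K_0$ is the skew contortion, $\omega$ the frequency and $\beta$ the coupling constant. With $K_0=10^{-24}\,{\rm s}^{-1}$ and $\beta=1$, a strong lens yields about $10^{-21}$ in the LISA band.
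\end{abstract}

Garcia de Andrade \cite{gda} proposed that a wave of totally skew contortion $K$ in teleparallel spacetime deforms a ring of nonspinning particles by $\delta l/l=K/\omega$, so that LISA could detect it indirectly. No field equation entered that estimate. Skew torsion propagates, with the classical tests left unchanged, in the one-parameter theory of Hayashi and Shirafuji \cite{hs} and of Nitsch and Hehl \cite{nh}. Hohmann et al.\ \cite{hkpu} later found that around Minkowski space this theory has only the two tensor polarizations. Golovnev et al.\ \cite{gsv} found that its torsion mode does not enter the linearized metric there, and so cannot be seen with ordinary test bodies. On spatially curved cosmological backgrounds Hohmann and Pfeifer \cite{hp} obtained a birefringence of tensor waves, which is not a response to a torsion wave. In this paper we show that a torsion wave does move nonspinning particles, at first order in its amplitude, once its rays are sheared, and we compute the displacement. The mechanism is an analogue of the photon--graviton conversion of Gertsenshtein \cite{gert} and Gerlach \cite{gerl}, with the shear in place of the magnetic field.

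Let $\theta^a$ be an orthonormal coframe of signature $(-+++)$, with metric $g$ and volume form $\vol$. Let $D$ be the flat connection in which it is parallel, $\nabla$ the Levi-Civita connection and $K=D-\nabla$ the contortion. For a vector $Z$ we write $Z^\flat=g(Z,\cdot)$ and $T_Z=\theta^a(Z)\,d\theta_a$. The totally skew torsion is described by a vector $P$,
\begin{equation}
A=\theta_a\wedge d\theta^a=i_P\vol ,\qquad |A_{abc}|=6\,|K_{[abc]}| .
\label{A}
\end{equation}
By a torsion wave we mean a wave of $P$. The other parts of the torsion cannot be set to zero, since the metric would then be locally symmetric \cite{wolf}. Where $A=0$, the relation between torsion and contortion reduces to
\begin{equation}
T_Z(X,Y)=-g(K_ZX,Y).
\label{TK}
\end{equation}
Up to a divergence the Lagrangian is $[R+\frac12\beta\,g(P,P)]\vol/16\pi G_N$, and we take $\beta>0$, the sign for which the torsion mode has positive kinetic energy. We vary it using $\delta A=2\,\delta\theta^a\wedge d\theta_a-d(\theta_a\wedge\delta\theta^a)$; compare \cite{op}. The antisymmetric field equation is $d(\theta_a\wedge\theta_b\wedge P^\flat)=0$, that is,
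\begin{equation}
Y^\flat\wedge Z^\flat\wedge dP^\flat+(T_Y\wedge Z^\flat-Y^\flat\wedge T_Z)\wedge P^\flat=0
\label{anti}
\end{equation}
for all $Y,Z$. The symmetric one is
\begin{equation}
(G-8\pi G_N t-\tau)(Y,Z)\,\vol=-\frac\beta2\,(Y^\flat\wedge T_Z+Z^\flat\wedge T_Y)\wedge P^\flat .
\label{sym}
\end{equation}
Here $G$ is the Einstein tensor, $t$ is the stress tensor of spinless matter, and $\tau=\frac\beta2[P^\flat\otimes P^\flat-\frac12g(P,P)g]$. The right side of (\ref{sym}) is linear in $P$ when the background has torsion. It is the term which is lost in an expansion around the Minkowski tetrad.

Let us now consider a wave entering a smooth background solution $\bar\theta^a$ with $P=0$. The front is $u=0$, where $du$ is null for $\bar g$. The tetrad is continuous, equals $\bar\theta^a$ for $u\le0$, and is smooth on $u\ge0$. For an integer $N\ge2$ put $f_m=u^{N+m}/(N+m)!$, and suppose that behind the front
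\begin{equation}
g-\bar g=hf_0+O(u^{N+1}),\qquad P=P_0f_{-1}+P_1f_0+O(u^{N+1}),
\label{front}
\end{equation}
with $t-\bar t=O(u^N)$. We call the wave \emph{regular} if also $\theta^a-\bar\theta^a=O(u^N)$. We shall use the field equations only through order $f_{-1}$. Terms quadratic in the quantities (\ref{front}) are $O(u^{2N-2})$ and do not contribute, so no smallness is assumed.

The rays are the geodesics of $n=-\nabla u$, and a prime denotes the derivative along $n$, with affine parameter $s$. Complete $n$ to a null frame $(\ell,n,e_1,e_2)$ which is parallel along the rays. Its dual is $(du,\nu,\vartheta^1,\vartheta^2)$, and $\vol=du\wedge\nu\wedge\vartheta^1\wedge\vartheta^2$. On the background define
\begin{equation}
B_{ij}=g(\nabla_{e_i}n,e_j),\qquad W_{ij}=g(D_{e_i}n,e_j),\qquad \Sigma=B-W .
\end{equation}
Then $\tr B=\rho'/\rho$, where $\rho$ is the area of a thin beam. The complex shear of a matrix $B$ is $\frac12(B_{11}-B_{22})+\frac i2(B_{12}+B_{21})$. We denote the shears of $B,W,\Sigma$ by $b,w,\sigma$, so that $b$ is the optical shear of Sachs \cite{sachs} and $\sigma=b-w$. By (\ref{TK}), $\Sigma_{ij}=T_{e_i}(n,e_j)$, which gives
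\begin{equation}
\vartheta^j\wedge T_{e_i}\wedge du=\epsilon_{jk}\Sigma_{ik}\,\vol .
\label{wedge}
\end{equation}
The forms $T_Z\wedge du$ contain only tangential derivatives of the tetrad, so they are continuous across the front.

At order $f_{-2}$ equation (\ref{anti}) reads $du\wedge P_0^\flat=0$. Hence $P_0=p\,n$ for a real amplitude $p$, and we extend $P_0$ off the front in this form. At order $f_{-1}$ one has $dP^\flat=du\wedge(dp+P_1^\flat)f_{-1}$. The choices $Y=n$ and $(Y,Z)=(e_1,e_2)$ in (\ref{anti}) then yield
\begin{equation}
p\,T_n\wedge du=0,\qquad g(P_1,n)=-p'-p\tr\Sigma .
\label{constr}
\end{equation}
From now on we work on a segment of a ray on which $p\ne0$ on a dense set. By continuity $T_n\wedge du=0$ on the whole segment.

The Einstein tensor is treated as in general relativity \cite{go}. Put $k=g-\bar g$ and $\Gamma_\nu=\nabla^\lambda k_{\lambda\nu}-\frac12\nabla_\nu\tr k$. The change of the Ricci tensor is $-\frac12\Box k_{\mu\nu}+\nabla_{(\mu}\Gamma_{\nu)}+O(u^N)$. It must vanish at order $f_{-2}$, which forces $\Gamma=O(u^N)$. This means that $h(n,n)=h(n,e_i)=0$ and $h_{11}+h_{22}=0$. The screen components of the change are therefore $[h_{ij}'+(\rho'/2\rho)h_{ij}]f_{-1}+O(u^N)$. By (\ref{wedge}), the screen components of the source in (\ref{sym}) are $\frac12\beta p\,(\epsilon_{ik}\Sigma_{jk}+\epsilon_{jk}\Sigma_{ik})f_{-1}$. In terms of $H=h_{11}+ih_{12}=A_++iA_\times$ we obtain
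\begin{equation}
H'+\frac{\rho'}{2\rho}H=-i\beta\,\sigma\,p .
\label{H}
\end{equation}

The coefficient $\sigma$ appears to depend on the tetrad through $W$. This matters, because the field equations leave part of the tetrad undetermined \cite{kop,bjd}. However, the first of (\ref{constr}) restricts $W$ strongly. Together with (\ref{TK}) it says that $K_nX$ is a multiple of $n$ for every $X$ tangent to the front. Thus $D_nn=\mu n$ for some function $\mu$, and $D_ne_i$ is a multiple of $n$. Since $A=0$ on the background, $\Sigma_{12}-\Sigma_{21}=T_n(e_1,e_2)=0$. As $B$ is symmetric, so is $W$.

Take $Y$ tangent to the front with $[n,Y]=0$, so that $(Y^j)'=Y^iB_{ij}$. Where $p\neq0$, the flatness of $D$ gives $D_nD_Yn=\mu D_Yn+Y(\mu)n$. Its screen components yield
\begin{equation}
W'=\mu W-BW ,
\label{W}
\end{equation}
which holds on the whole segment by continuity. The antisymmetric part and the shear of (\ref{W}) are
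\begin{equation}
\im(\bar b\,w)=0,\qquad w'=\Big(\mu-\frac{\rho'}{2\rho}\Big)w-\frac12\,b\tr W .
\label{w}
\end{equation}
On an interval where $w\ne0$, the first equation makes $b$ a real multiple of $w$. The second then makes the argument of $w$ constant, so $\im(\bar b\,b')=0$ there. Consequently $w$ vanishes near any point where $\im(\bar b\,b')\ne0$. By (\ref{w}) $\tr W$ vanishes there too, and by (\ref{W}) $W=0$ on the whole segment.

For a regular wave we can also propagate $p$. Write $\theta_a-\bar\theta_a=\chi_{ab}\bar\theta^bf_0+O(u^{N+1})$, so that the symmetric part of $\chi$ is $h/2$. At order $f_{-1}$ equation (\ref{A}) reads
\begin{equation}
du\wedge\chi_{ab}\,\theta^a\wedge\theta^b=p\,du\wedge\vartheta^1\wedge\vartheta^2 .
\end{equation}
Hence $\chi=\frac12(h_{ij}+p\epsilon_{ij})\,\vartheta^i\otimes\vartheta^j$, apart from terms containing a factor $du$. Now use the identity $(\operatorname{div}P)\vol=dA=d\theta^a\wedge d\theta_a$ at order $f_{-1}$. By (\ref{constr}) the coefficient on the left is
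\begin{equation}
p'+\frac{\rho'}{\rho}p-g(P_1,n)=2p'+\frac{\rho'}{\rho}p+p\tr\Sigma .
\end{equation}
On the right we have $2\,du\wedge\chi_{ab}\theta^b\wedge d\theta^a$. The terms of $\chi$ containing $du$ drop out, because $du\wedge du=0$ and $T_n\wedge du=0$. By (\ref{wedge}) the remaining coefficient is
\begin{equation}
-(h_{ij}+p\epsilon_{ij})\epsilon_{jk}\Sigma_{ik}=2\im(\bar\sigma H)+p\tr\Sigma .
\end{equation}
The traces cancel and we are left with
\begin{equation}
p'+\frac{\rho'}{2\rho}p=\im(\bar\sigma H).
\label{p}
\end{equation}
We have thus proved the following.

\medskip\noindent{\bf Result 1.} \emph{On a front (\ref{front}), consider a ray segment on which $p\ne0$ on a dense set. The gravitational wave amplitude obeys (\ref{H}) there. If the shear axes turn at even one point, that is, if $\im(\bar b\,b')\ne0$ there, then $\sigma=b$ on the whole segment whatever the tetrad, and $H$ cannot vanish identically. If the wave is regular, (\ref{p}) holds as well.}
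\medskip

By the Sachs equation, the axes turn wherever the tidal field is misaligned with the shear already acquired. The computation used only $df_m/du=f_{m-1}$. It therefore applies also to the geometric optics of the linearized equations, with $\delta\theta^a$ a series in $f_m=\re[e^{i\omega u}(i\omega)^{-m}]$, $m\geq0$.

Put $\hat H=\sqrt\rho\,H$ and $\hat p=\sqrt\rho\,p$. Equations (\ref{H}) and (\ref{p}) say that the vector $(\hat H,\sqrt\beta\,\hat p)$ of $\mathbb C\times\mathbb R$ rotates with angular speed $\sqrt\beta\,|\sigma|$. Start from a pure torsion wave, $\hat H=0$ and $\hat p=\hat p_0$, and define
\begin{equation}
\gamma=\int\sigma\,ds,\qquad \gamma_*=\int|\sigma|\,ds .
\end{equation}
When $\sigma$ is real the axis of rotation is fixed, and
\begin{equation}
\hat H=-i\sqrt\beta\,\hat p_0\sin(\sqrt\beta\gamma),\qquad \hat p=\hat p_0\cos(\sqrt\beta\gamma).
\label{sin}
\end{equation}
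For arbitrary $\sigma$ one has
\begin{equation}
|\hat H|\le\sqrt\beta\,|\hat p_0|\sin\min\Big(\sqrt\beta\gamma_*,\frac\pi2\Big),\qquad
|\hat H+i\beta\gamma\hat p_0|\le\frac{\beta^2}{6}|\hat p_0|\gamma_*^3 .
\label{bounds}
\end{equation}
The first bound follows from the angular speed, and (\ref{sin}) shows that it is sharp. For the second, $|\hat p|\le|\hat p_0|$ gives $|\hat H|\le\beta|\hat p_0|\gamma_*$. This gives $|\hat p-\hat p_0|\le\frac12\beta|\hat p_0|\gamma_*^2$, and one integrates (\ref{H}) once more.

So far these are necessary conditions. Let us now show that the conversion takes place in solutions of the full vacuum equations. We adapt the colliding wave method of Szekeres \cite{sz}, which has been applied to other theories with torsion in \cite{mag}. Take
\begin{equation}
g=-2\theta^-\theta^++\theta^i\theta^i,\quad \theta^-=e^{-M/2}du,\quad\theta^+=e^{-M/2}dv,\quad\theta^i=E^i{}_A\,dx^A ,
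\end{equation}
where $M$ and $E$ depend on $u$ and $v$. With $\rho=\det E$, define a complex one-form $S$ and a real one-form $Q$ by
\begin{equation}
dE\,E^{-1}=\frac{d\rho}{2\rho}\,I+\begin{pmatrix}\re S&\im S+Q\\ \im S-Q&-\re S\end{pmatrix}.
\label{E}
\end{equation}
Then $A=-2Q\wedge\theta^1\wedge\theta^2$. The integrability conditions of (\ref{E}) are
\begin{equation}
dS=-2i\,Q\wedge S,\qquad dQ=\im(\bar S\wedge S).
\label{flat}
\end{equation}
This is the general tetrad invariant under translations of $x^A$ and under $x^A\to-x^A$, $\theta^i\to-\theta^i$, apart from a boost of $\theta^\pm$ which does not enter the Lagrangian. With $x^A$ periodic the symmetry group is compact. By symmetric criticality \cite{pal}, all the field equations then follow from the reduced Lagrangian
\begin{equation}
\rho R_2+\frac{|\nabla\rho|^2}{2\rho}-2\rho\,(|S|^2+\beta|Q|^2),
\end{equation}
where the curvature $R_2$ and the norms refer to the metric of the $(u,v)$ plane. Let $\delta E\,E^{-1}$ be the last matrix in (\ref{E}) with functions $(\xi,\xi_0)$ in place of $(S,Q)$. Then $\delta S=d\xi+2i\xi Q-2i\xi_0S$ and $\delta Q=d\xi_0+2\im(\bar\xi S)$, which yields
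\begin{equation}
\nabla\cdot(\rho S)=-2i(1+\beta)\rho\,Q\cdot S,\qquad\nabla\cdot(\rho Q)=0 .
\label{div}
\end{equation}
Introduce the vectors $U=(S_u,\sqrt\beta Q_u)$ and $V=(S_v,\sqrt\beta Q_v)$ of $\mathbb C\times\mathbb R$, and the skew linear map
\begin{equation}
\Omega(V)(z,y)=\big(-i\sqrt\beta\,S_vy-i(2+\beta)Q_vz,\ \sqrt\beta\im(\bar S_vz)\big).
\end{equation}
Sums and differences of (\ref{flat}) and (\ref{div}) give the equivalent system
\begin{equation}
\begin{aligned}
\partial_v(\sqrt\rho\,U)&=\Omega(V)\sqrt\rho\,U-\frac{\rho_u}{2\sqrt\rho}\,V,\\
\partial_u(\sqrt\rho\,V)&=\Omega(U)\sqrt\rho\,V-\frac{\rho_v}{2\sqrt\rho}\,U .
\end{aligned}
\label{UV}
\end{equation}
Varying $\rho$ and the two-dimensional metric gives
\begin{gather}
\rho_{uv}=0,\qquad M_{uv}=2\,U\cdot V-\frac{\rho_u\rho_v}{2\rho^2},\label{M}\\
\rho_{uu}+M_u\rho_u-\frac{\rho_u^2}{2\rho}+2\rho|U|^2=0,\label{ray}
\end{gather}
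together with the equation obtained from (\ref{ray}) by $u\to v$, $U\to V$. By (\ref{UV}), $\partial_v(\rho|U|^2)=-\rho_u\,U\cdot V$. With (\ref{M}) this shows that the left side of (\ref{ray}) is independent of $v$. So (\ref{ray}) need only be imposed on $v=0$, and its partner on $u=0$.

For $v\le0$ we take a pure torsion wave, $Q=q(u)\,du$ and $S=M=0$. For $u\le0$ we take a vacuum plane wave as the lens, $S=b(v)\,dv$ and $Q=M=0$. The profile $q$ is smooth for $u\ge0$ and vanishes for $u\le0$. The shear $b$ is smooth and vanishes for $v\le0$. Both are otherwise arbitrary. The constraints and $\rho_{uv}=0$ are solved by
\begin{equation}
\rho=r_1(u)^2+r_2(v)^2-1,\qquad \frac{d^2r_1}{du^2}=-\beta q^2r_1,\qquad \frac{d^2r_2}{dv^2}=-|b|^2r_2 ,
\end{equation}
with $r_1=r_2=1$ for negative arguments. Before the collision the torsion wave has the metric $-2\,du\,dv+r_1^2\,dx^Adx^A$, so it produces no strain at first order.

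Consider a rectangle $[0,u_1]\times[0,v_1]$ on which $r_1,r_2>0$ and $\rho\ge\rho_*>0$. Since $\Omega$ is skew, the moduli $x=\sqrt\rho\,|U|$ and $y=\sqrt\rho\,|V|$ satisfy
\begin{equation}
x\le x(u,0)+\int_0^v\frac{|\rho_u|}{2\rho}\,y\,dv,\qquad
y\le y(0,v)+\int_0^u\frac{|\rho_v|}{2\rho}\,x\,du .
\label{volt}
\end{equation}
These linear Volterra inequalities bound $x$ and $y$. The semilinear system (\ref{UV}) therefore has a unique smooth solution on the whole rectangle. The matrix $E$ follows from (\ref{E}), and $M$ follows from (\ref{M}) with $M=0$ on the two axes.

To estimate this solution put $\kappa=\sqrt\beta\sup|q|$, and suppose that $\delta=\kappa u_1\le1$. Let $C$ denote constants depending only on $b,v_1,\beta$ and $\rho_*$. Since $0<r_1\le1$, we have $|\rho_u|\le2\kappa\delta$ and $1-r_1\le\delta^2$. Let $x_*(v)$ and $y_*(v)$ be the suprema of $x$ and $y$ over $u$. Then (\ref{volt}) gives
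\begin{equation}
x_*\le\kappa+C\kappa\int_0^vy_*\,dv,\qquad y_*\le C+Cx_*/\kappa .
\end{equation}
Gronwall's inequality yields $x_*\le C\kappa$ and $y_*\le C$. The second of (\ref{UV}) now gives $V=(b,0)+O(\delta)$. The first becomes $\partial_v(\sqrt\rho\,U)=\Omega(b,0)\sqrt\rho\,U+O(\kappa\delta)$, which up to the error term is the system (\ref{H}), (\ref{p}) with $\sigma=b$. Integrating it, we arrive at the second result.

\medskip\noindent{\bf Result 2.} \emph{For every waveform $q$ and every lens $b$, the full vacuum equations have a solution on every such rectangle. If $\delta\le1$, it satisfies
\begin{equation}
\big|\sqrt\rho\,U-\mathcal R(v)\big(0,\sqrt\beta\,q(u)\big)\big|\le C\kappa\delta ,
\label{exact}
\end{equation}
where $\mathcal R(v)$ is the rotation generated by (\ref{H}) and (\ref{p}) with $\sigma=b$. The constant does not depend on the frequency or the shape of $q$. For real $b$,
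\begin{equation}
\sqrt\rho\,S_u=-i\sqrt\beta\,q\sin(\sqrt\beta\gamma)+O(\kappa\delta),\qquad
\sqrt\rho\,Q_u=q\cos(\sqrt\beta\gamma)+O(\kappa\delta).
\end{equation}}

The choice $q\propto u^{N-1}$ gives regular fronts with any prescribed shear history. For real $b$ the lens has $E={\rm diag}(a_1,a_2)$ and $\gamma=\frac12\ln(a_1/a_2)$. Behind an astigmatic pulse one of the two axes shrinks to zero, so $\gamma$ grows without bound before the focal line. Hence for every $\beta>0$ there is a distance at which the conversion is complete, up to $O(\delta)$.

Let us now turn to a compact lens. Take a vacuum metric with a hypersurface-orthogonal Killing vector $\partial_\varphi$, such as the Schwarzschild metric, and a beam invariant under it. Near a compact ray segment $u=x=0$ we may write
\begin{equation}
g=-2\,du\,L+(\vartheta^1)^2+a_2^2\,d\varphi^2,\quad L=ds+c_0\,du,\quad\vartheta^1=a_1(dx-c_1du),
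\end{equation}
with coefficients depending on $(u,s,x)$. Here $n=\partial_s$, $\rho=a_1a_2$, and $b$ is real. Let $(H,p)$ be an invariant solution of (\ref{H}), (\ref{p}) with $\sigma=b$ and $H$ imaginary. Suppose that $(\rho p)'\ne0$ on the segment. We look for a background tetrad
\begin{equation}
\theta^-=\frac{du}F,\quad\theta^1=\vartheta^1+\frac zF\,du,\quad
\theta^+=FL+z\vartheta^1+\frac{z^2}{2F}\,du,\quad\theta^2=a_2\,d\varphi ,
\label{tet}
\end{equation}
with $F>0$. It has $W=0$, because $n$ points along one of its legs. Write its axial torsion for $F=1$, $z=0$ as $2\zeta\,du\wedge ds\wedge dx$. In general $A$ exceeds this by $-2F^{-1}du\wedge(dF\wedge ds+dz\wedge\vartheta^1)$, so $A=0$ exactly when
\begin{equation}
a_1\partial_sz-\partial_xF=\zeta F .
\label{z}
\end{equation}

We shall twice meet an equation $d\Phi=\mathcal C\Phi+J$ for a one-form $\Phi$ on the space of $(u,s,x)$, with $\mathcal C$ algebraic. In both cases $\xi\wedge\mathcal C\xi=\xi_\alpha\,d\theta^\alpha\wedge\xi$ for every one-form $\xi$, where $\alpha=\pm,1$. Call this quadratic form $\Pi$, relative to $du\wedge ds\wedge dx$. From (\ref{tet}),
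\begin{equation}
\Pi(du,du)=0,\qquad2\Pi(du,dx)=\partial_s\ln(a_1F).
\end{equation}
For series $\Phi=\sum\Phi_mf_m$ and $J=\sum J_mf_m$ the equation becomes
\begin{equation}
du\wedge\Phi_{m+1}=\mathcal C\Phi_m-d\Phi_m+J_m .
\label{rec}
\end{equation}
Step $m$ is solvable when the wedge product of the right side with $du$ vanishes, and it fixes $\Phi_{m+1}$ up to a multiple of $du$. Since $\Pi(du,du)=0$, we have $\mathcal C\,du=du\wedge\psi$ for some one-form $\psi$. A term $y\,du$ in $\Phi_m$ thus leaves the condition of step $m$ unchanged and adds $dy+y\psi$ to $\Phi_{m+1}$. It changes the condition of step $m+1$ by $2\Pi(du,dy)$ plus a multiple of $y$. If $\partial_s(a_1F)\ne0$, all the steps $m\ge1$ can therefore be solved by linear ordinary differential equations starting from $x=0$, in one fixed neighbourhood of the segment. Only the steps $-1$ and $0$ need checking.

For invariant $P$ orthogonal to $\partial_\varphi$, equation (\ref{anti}) reduces to $d(\theta^\alpha\wedge\Phi)=0$ with $\Phi=a_2P^\flat$. This has the above form, with $J=0$ and $\theta^\alpha\wedge\mathcal C\Phi=d\theta^\alpha\wedge\Phi$. We start from $\Phi_{-1}=\tilde p\,du$, where $\tilde p=-a_2p$. Step $-1$ is solvable and reads $\Phi_0\wedge\theta^\alpha=d(\tilde p\,\theta^\alpha)$ on the surfaces of constant $u$. With (\ref{z}) this gives, on those surfaces,
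\begin{equation}
\Phi_0=-\frac{(\rho p)'}{a_1}\,ds+(\partial_x\tilde p-\zeta\tilde p)\,dx ,
\end{equation}
which does not contain $F$ or $z$. The condition of step $0$ is $du\wedge d(\Phi_0/F)=0$, so $1/F$ must be an integrating factor of $\Phi_0$. Since $(\rho p)'\ne0$, this linear equation can be solved near the segment with $F=e^s/a_1$ on $x=0$. Then $\partial_s(a_1F)\ne0$, and (\ref{z}) determines $z$. This constructs the tetrad, and $P$ to all orders.

The source in the linearized equation (\ref{sym}) is now known. It is divergence free, by (\ref{anti}) and the fact that diffeomorphisms preserve $A=0$. The usual recursion in harmonic gauge \cite{go} then gives the metric perturbation to all orders. It can be taken invariant and odd in $\varphi$, and by (\ref{H}) its leading amplitude can be taken to be $H$.

It remains to satisfy $\delta A=i_P\vol$. We add to the symmetric tetrad perturbation a Lorentz rotation $\delta\theta^2=\Lambda_\alpha\theta^\alpha$, $\delta\theta_\alpha=-\Lambda_\alpha\theta^2$. It changes $A$ by $2(d\Lambda-\Lambda_\alpha d\theta^\alpha)\wedge\theta^2$, where $\Lambda=\Lambda_\alpha\theta^\alpha$. All the other terms are also multiples of $\theta^2$, so we obtain (\ref{rec}) again, with $\mathcal C\Lambda=\Lambda_\alpha d\theta^\alpha$. Step $-1$ is solvable because $J_{-1}$ is a multiple of $p\,du\wedge\vartheta^1$. The condition of step $0$ is that $d(\delta A-i_P\vol)$ vanish at order $f_{-1}$. By the computation leading to (\ref{p}), this is precisely (\ref{p}). We have obtained the third result.

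\medskip\noindent{\bf Result 3.} \emph{Near the ray segment the given metric has a tetrad with $P=0$ and $W=0$, on which the linearized field equations have a formal solution to all orders in $1/\omega$ with leading amplitudes $(H,p)$.}
\medskip

For a plane wave falling on a Schwarzschild mass $M_L$, the area $\rho$ decreases and $|\gamma|$ increases up to the caustic. By (\ref{sin}), the hypothesis $(\rho p)'\ne0$ then holds as long as $\sqrt\beta|\gamma|<\pi/2$. In the weak field, at impact parameter $d$ and at a distance $D_L$ behind the lens, the axes of the beam are stretched by the factors $1\pm4G_NM_LD_L/d^2$. Hence $\gamma={\rm artanh}(4G_NM_LD_L/d^2)$.

Let us finally compute the response of a ring of free particles, for a wavelength short compared with the scales of the lens. Normalize $u$ to be $t-z$ in the rest frame of the ring. The amplitude of the relative displacement is $\delta l/l=|H|/2$, and by (\ref{A}) the amplitude of the skew contortion $K_{[123]}$ is $\omega|p|/6$. Let $K_0=\omega|\hat p_0|/6\sqrt\rho$ be the contortion that would have reached the ring without conversion. Then (\ref{sin}) yields
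\begin{equation}
\boxed{\ \frac{\delta l}{l}=3\sqrt\beta\;\frac{K_0}{\omega}\;\big|\sin(\sqrt\beta\,\gamma)\big|\ }
\label{lisa}
\end{equation}
For a regular wave on a general ray, (\ref{bounds}) gives $\delta l/l\le3\sqrt\beta K_0/\omega$, and $\delta l/l=3\beta|\gamma|K_0/\omega$ up to an error of at most $\beta^2\gamma_*^3K_0/2\omega$. Thus the relation $\delta l/l=K/\omega$ of \cite{gda} acquires a factor fixed by the coupling and by the lens. At $\gamma=0$ the factor vanishes and the invisible mode of \cite{gsv} is recovered. The generated wave in (\ref{sin}) has the $\times$ polarization which was assumed in \cite{gda}, now referred to the axes of the lens. The converted fraction does not depend on the frequency.

For comparison we use the values $K_0=10^{-24}\,{\rm s}^{-1}$ and $\omega=10^{-3}\,{\rm s}^{-1}$ of \cite{gda}, with $\beta=1$. A weak lens with $\gamma=10^{-2}$ gives $\delta l/l=3\times10^{-23}$. A strong lens with $\gamma=0.3$ gives $9\times10^{-22}$, and complete conversion gives $3\times10^{-21}$. For a signal lasting $10^8\,{\rm s}$ the parameter $\delta$ in (\ref{exact}) is of order $10^{-16}$, so the nonlinear corrections are negligible. These figures are illustrations only, since this value of $K_0$ is an estimate at the surface of the Earth and not the predicted amplitude of any source.

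Two limitations should be noted. First, existence has been shown for the lenses of Results 2 and 3, the second only formally and with a tetrad adapted to the beam. In an arbitrary spacetime the higher orders of (\ref{anti}) impose further conditions on the tetrad, and we have not shown that these can always be met. Result 1 constrains every front of the form (\ref{front}) that does exist. Second, (\ref{p}) was derived on rays which already carry torsion, so it does not say that every lensed gravitational wave must generate torsion. Within these limits, the field equations provide a first-order channel by which the nonspinning test masses of LISA respond to totally skew torsion.

\end{document}
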